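\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\cc}{\cdot,\cdot}
\newcommand{\dm}{\diamondsuit}
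\newcommand{\ox}{\overline{\xi}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\ph}{\varphi}

\title{Semilinear automorphisms of classical groups via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang and Yun used cyclic quivers with involution to describe the fixed subgroup and the eigenspaces of a finite-order semilinear automorphism of a classical group. We give a simpler proof of their theorem, in the same generality. The spaces at the vertices are cut out of the standard representation by idempotents, and the pairings between them come from a single trace form. We also determine the signs that occur in the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cyclic gradings and quivers}
An automorphism of finite order of a reductive group gives a fixed subgroup, together with representations of that subgroup on the eigenspaces in the Lie algebra. Their invariant theory goes back to Vinberg \cite{V}; for the stable cases see \cite{RLYG}. For classical groups, Yun \cite[\S6--8]{Y} expressed these representations through cyclic quivers with involution. Representations of general quivers with involution were studied by Derksen and Weyman \cite{DW}.

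Yang and Yun \cite{YY} extended the quiver description to automorphisms that also move the scalars, such as those of a loop Lie algebra over $\CC(\!(t)\!)$ that rotate $t$. Their main result \cite[Theorem 3.22]{YY} holds over any field of characteristic different from $2$, and involves division algebras at the vertices. The purpose of this paper is to simplify its proof. We know of no earlier proof other than the one in \cite{YY}.

\subsection{Convention}\label{ss:con}
Let $k_0$ be a field, $B$ a $k_0$-algebra and $M$ a $B$-module, both finite-dimensional. We write $\GL_{B/k_0}(M)$ for the algebraic group whose points in a commutative $k_0$-algebra $R$ are the units of $R\otimes_{k_0}\End_B(M)$. The subgroup preserving a $k_0$-bilinear pairing $(\cc)$ on $M$ is denoted $\bAut_{B/k_0}(M,(\cc))$.

If $K$ is a finite separable commutative algebra over a field $k$, its trace form is non-degenerate. Hence for every $K$-module $U$,
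\begin{equation}\label{trace}
\Tr_{K/k}\circ(-):\Hom_K(U,K)\to\Hom_k(U,k)\quad\text{is bijective.}
\end{equation}
In particular, an identity between two $K$-linear functions may be checked after taking traces.

\subsection{The setup and the main result}\label{ss:setup}
Fix a field $k$, a finite separable commutative $k$-algebra $F$ (not necessarily a field), and an automorphism $\z$ of $F$ of order $n$ with $F^\z=k$. We abbreviate $\Nm_{F/k}$ to $\Nm$. Fix also a finitely generated $F$-module $V$ and an additive bijection $\theta:V\to V$ with
\[
\theta(sx)=\z(s)\theta(x)\quad(s\in F,\ x\in V),\qquad \theta^m=\beta\in k^\times .
\]
Here $n$ divides $m$, and $m/n$ is invertible in $k$.

When $V$ carries a form compatible with $\theta$, we obtain the group $H$ of isometries commuting with $\theta$, and the spaces $\frg(\xi)$ of skew-adjoint maps $\ph$ with $\theta\ph\theta^{-1}=\xi\ph$. Theorem \ref{th:main} is the description of $(H,\frg(\xi))$ due to Yang and Yun.

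Like them, we start from the semisimple algebra $A$ generated by $F$ and $\theta$, which is needed to state the result. This is done in \S\ref{s:linear}. The argument of \cite[\S3.6--3.18]{YY} then sets up a duality for $A$-modules, and chooses pairings and twisting isomorphisms for the simple modules, compatibly across the quiver. From these it builds pairings with values in division algebras, follows them through every arrow, and finally takes reduced traces. In \S\ref{s:pol} all of these steps are replaced by three observations.
\begin{enumerate}
\item The trace of the form on $V$ is compatible with an involution of $A$. The spaces at the vertices are subspaces $f_iV\subset V$, for idempotents $f_i\in A$. To pair two of them, multiply by one element of $A$ and apply the trace form.
\item Taking adjoints on $V$ already pairs off the vertices and the arrows. A vertex or arrow that is not fixed needs no calculation, and the choices made there are arbitrary.
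\item A fixed arrow behaves as a fixed vertex does, for a second involution of $A$. A single calculation, \eqref{key}, handles both.
\end{enumerate}
Besides \eqref{trace}, the proof uses only Wedderburn's theorem and Schur's lemma.

In \S\ref{s:compare} we check that every choice of auxiliary data in \cite{YY} is among our choices and gives the same pairings and signs, so that the theorem is obtained in its original form. In \S\ref{s:loop} we compute the signs, for which \cite[Lemmas 3.9 and 3.16]{YY} give necessary conditions, and apply the answer to loop Lie algebras. The proof of Theorem \ref{th:main} uses neither of these two sections.

\subsection{Sources of the method}
The algebra $A$, the quiver and its four shapes are taken from \cite{YY}. Moving a form between fields by a trace is the device Milnor used to study isometries \cite{M}. Passing from a form on $V$ to a form on $fV$ is an instance of Hermitian Morita theory \cite{FM}, \cite[Chapter I, \S9]{K}; the closest explicit version is the matrix description of Lewis and Unger \cite{LU}, in which a form is first scaled and then collapsed. We use no theorem from these works. Our contribution is to apply this method to two involutions at once, so that it accounts for the arrows as well as the vertices.

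\section{Linear case}\label{s:linear}

\subsection{The problem}
Let $A=\bigoplus_{0\le r<m}F\theta^r$ be the algebra with relations $\theta s=\z(s)\theta$ for $s\in F$, and $\theta^m=\beta$. It acts on $V$. Fix $\xi\in F^\times$ with $\Nm(\xi)^{m/n}=1$. Since $(\xi^{-1}\theta)^n=\Nm(\xi)^{-1}\theta^n$, there is an automorphism $\nu$ of $A$ that fixes $F$ pointwise and sends $\theta$ to $\xi^{-1}\theta$. Put
\begin{align*}
E(\xi)&=\{\ph\in\End_F(V)\mid\theta\ph\theta^{-1}=\xi\ph\}\\
&=\{\ph\in\End_k(V)\mid\ph a=\nu(a)\ph\text{ for all }a\in A\}.
\end{align*}
We want to describe the algebra $E=E(1)=\End_A(V)$ and the $E$-bimodule $E(\xi)$.

\subsection{The blocks of $A$}
The element $b=\theta^n$ is central, and $L=k[b]\cong k[X]/(X^{m/n}-\beta)$ is separable over $k$. Write $L=\prod_{i\in I}L_i$ as a product of fields, and let $1_i$ be the unit of $L_i$. Put $b_i=1_ib$, $A_i=1_iA$ and $V_i=1_iV$.

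\begin{lemma}\label{l:csa}
$A_i$ is central simple of dimension $n^2$ over $L_i$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $L_i$. Then $F\otimes_k\Omega$ is a product of copies of $\Omega$. They are permuted transitively by $\z$ because $F^\z=k$, and there are $n$ of them because $\z$ has order $n$. So $A_i=\bigoplus_{0\le r<n}(F\otimes_kL_i)\theta^r$ has dimension $n^2$. If $p$ is a minimal idempotent of $F\otimes_k\Omega$, the elements $\theta^rp\,\theta^{-r'}$ with $0\le r,r'<n$ are matrix units in $A_i\otimes_{L_i}\Omega$. Hence this algebra is $M_n(\Omega)$.
\end{proof}

\subsection{The quiver $Q_\xi$}
The automorphism $\nu$ preserves $L$, so it defines a permutation $\ox$ of $I$ by $\nu(1_i)=1_{\ox(i)}$. The quiver $Q_\xi$ has vertex set $I$ and one arrow $i\to\ox(i)$ for each $i$. It is a disjoint union of directed cycles. Every $\ph\in E(\xi)$ maps $V_i$ into $V_{\ox(i)}$, so
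\[
E(\xi)=\bigoplus_{e}E_e,\qquad E_e=1_jE(\xi)1_i\quad\text{for an arrow }e:i\to j.
\]

\subsection{Idempotents and links}\label{ss:links}
Let $f,f'$ be primitive idempotents of the same block $A_i$. A \emph{link} from $f$ to $f'$ is a nonzero element $w\in f'Af$. Links exist because $A_i$ is simple. Right multiplication by $w$ is a nonzero map between the simple modules $Af'$ and $Af$. By Schur's lemma there is therefore $w^{-1}\in fAf'$ with $w^{-1}w=f$ and $ww^{-1}=f'$. In particular $w$ maps $fV$ bijectively onto $f'V$.

For each vertex $i$, choose a primitive idempotent $f_i\in A_i$, and put
\[
D_i=f_iAf_i,\qquad M_i=f_iV.
\]
Then $D_i$ is a division algebra with center $L_i$, and $M_i$ is a left $D_i$-module. For each arrow $e:i\to j$, choose a link $t_e$ from $\nu(f_i)$ to $f_j$. We regard $M_j$ as a $D_i$-module through the isomorphism
\[
\eta_e^\flat:D_i\to D_j,\qquad d\mapsto t_e\,\nu(d)\,t_e^{-1}.
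\]
For $g\in E$ and $\ph\in E(\xi)$, put
\[
g_i=g|_{M_i}:M_i\to M_i,\qquad \ph_e=t_e\ph|_{M_i}:M_i\to M_j.
\]

\begin{lemma}\label{l:linear}
The map $g\mapsto(g_i)$ is an isomorphism of algebras from $E$ to $\prod_i\End_{D_i}(M_i)$. For each arrow $e:i\to j$, the map $\ph\mapsto\ph_e$ is a $k$-linear isomorphism $E_e\cong\Hom_{D_i}(M_i,M_j)$, and $(g\ph g')_e=g_j\ph_eg'_i$ for $g,g'\in E$.
\end{lemma}

\begin{proof}
By Wedderburn's theorem, $A_i$ is a matrix algebra over $D_i$, with matrix units $p_{rr'}$ such that $p_{11}=f_i$. For $A_i$-modules $U$ and $U'$, restriction is a bijection
\[
\Hom_{A_i}(U,U')\to\Hom_{D_i}(f_iU,f_iU'),
\]
with inverse $\psi\mapsto\sum_rp_{r1}\psi p_{1r}$. Taking $U=U'=V_i$ gives the first claim. For the second, take $U=V_i$, and take $U'=V_j$ with $A_i$ acting through $\nu$. Then $f_iU'=\nu(f_i)V$, and $t_e$ maps this space bijectively onto $M_j$, turning $\nu(d)$ into $\eta^\flat_e(d)$. The last formula holds because $g$ commutes with $t_e$.
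\end{proof}

\section{Polarized case}\label{s:pol}

From now on the characteristic of $k$ is not $2$.

\subsection{Polarization}
Let $\s$ be an automorphism of $F$ with $\s^2=\id$ and $\s\z=\z\s$. Let $\e=\pm1$, and let $c\in F^\s$ satisfy $\Nm(c)^{m/n}=\beta\s(\beta)$. Suppose $V$ carries a non-degenerate pairing $\pr{\cc}:V\times V\to F$ that is $F$-linear in the first variable, with
\[
\pr{y,x}=\e\s\pr{x,y},\qquad\pr{\theta x,\theta y}=c\,\z\pr{x,y}.
\]

\subsection{The problem}
Assume that $\s(\xi)=\xi$. The objects to be described are the algebraic group
\[
H=\bAut_{A/k^\s}(V,\pr{\cc})
\]
over $k^\s$, and the $k^\s$-vector space
\[
\frg(\xi)=\{\ph\in E(\xi)\mid\pr{\ph x,y}+\pr{x,\ph y}=0\text{ for all }x,y\in V\},
\]
on which $H$ acts by conjugation. Thus $H$ is the subgroup fixed by $\theta$ in the Weil restriction to $k^\s$ of the isometry group of $V$.

\subsection{Two involutions of $A$}\label{ss:inv}
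Let $\kappa$ be $c$ or $c\xi^{-1}$. The element $\vartheta=\theta^{-1}\kappa$ satisfies
\[
\s(s)\vartheta=\vartheta\,\s\z(s)\quad(s\in F),\qquad
\vartheta^m=\beta^{-1}\Nm(\kappa)^{m/n}=\s(\beta).
\]
So $s\mapsto\s(s)$, $\theta\mapsto\vartheta$ defines an anti-homomorphism $A\to A$. It sends $\vartheta$ to $\kappa\vartheta^{-1}=\theta$, so it is an involution. We denote it by $a\mapsto a^*$ when $\kappa=c$, and by $a\mapsto a^\sharp$ when $\kappa=c\xi^{-1}$. Checking on $F$ and $\theta$ gives
\begin{equation}\label{two}
a^\sharp=\nu(a)^*=\nu^{-1}(a^*).
\end{equation}
All three maps preserve $L$. On $k$, the map $\nu$ is trivial and both involutions equal $\s$. On $b$ we have
\begin{equation}\label{onL}
\nu(b)=\Nm(\xi)^{-1}b,\qquad b^*=\Nm(c)b^{-1},\qquad b^\sharp=\Nm(c\xi^{-1})b^{-1}.
\end{equation}

Define $i^\dm$ by $1_i^*=1_{i^\dm}$. By \eqref{two}, for each arrow $e:i\to j$ there is an arrow $e^\dm:j^\dm\to i^\dm$. We call a vertex or an arrow \emph{fixed} if it is fixed by $\dm$. A vertex $i$ is fixed exactly when $*$ preserves $A_i$. The arrow leaving $i$ is fixed exactly when $\ox(i)=i^\dm$, that is, when $\sharp$ preserves $A_i$.

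\subsection{Reformulation by adjoints}
Put $T(x,y)=\Tr_{F/k}\pr{x,y}$. This form is non-degenerate by \eqref{trace}, and $T(y,x)=\e\s T(x,y)$. For $\ph\in\End_k(V)$ define $\ph^*$ by $T(\ph x,y)=T(x,\ph^*y)$. This is a $k^\s$-linear involution of $\End_k(V)$.

The two uses of $*$ agree. Indeed $\pr{sx,y}=\pr{x,\s(s)y}$ for $s\in F$, and $\pr{\theta x,y}=\z\pr{x,\theta^{-1}cy}$. Taking traces gives
\begin{equation}\label{Tadj}
T(ax,y)=T(x,a^*y)\qquad(a\in A).
\end{equation}
For $\ph\in E(\xi)$, taking adjoints in $\ph a=\nu(a)\ph$ now gives
\begin{equation}\label{comm}
a^*\ph^*=\ph^*a^\sharp\qquad(a\in A).
\end{equation}
Since $a^*=\nu(a^\sharp)$, this says that $\ph^*\in E(\xi)$. In particular $*$ preserves $E$. As $(1_j\ph1_i)^*=1_{i^\dm}\ph^*1_{j^\dm}$, we obtain
\begin{equation}\label{swap}
(1_iE)^*=1_{i^\dm}E,\qquad E_e^*=E_{e^\dm}.
\end{equation}
Finally, $\pr{\ph x,y}=\pr{x,\ph^*y}$ for $F$-linear $\ph$, by \eqref{trace}. So for every commutative $k^\s$-algebra $R$,
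\begin{equation}\label{ref}
H(R)=\{g\in(R\otimes_{k^\s}E)^\times\mid g^*g=1\},\qquad
\frg(\xi)=\{\ph\in E(\xi)\mid\ph^*=-\ph\}.
\end{equation}

\subsection{Choice of links}\label{ss:choice}
For each vertex $i$, choose a link $w_i$ from $f_{i^\dm}$ to $f_i^*$. For a fixed arrow $e:i\to i^\dm$, choosing $t_e$ is the same as choosing the link
\[
z_e=\nu^{-1}(w_it_e)\quad\text{from $f_i$ to $f_i^\sharp$.}
\]
We impose conditions only at the fixed vertices and fixed arrows, namely
\begin{equation}\label{signs}
w_i^*=\e_iw_i\quad(i=i^\dm),\qquad z_e^\sharp=\e_ez_e\quad(e=e^\dm),
\end{equation}
with signs $\e_i,\e_e\in\{\pm1\}$. These can be met: $*$ acts on the nonzero space $f_i^*Af_i$ in the first case, $\sharp$ acts on the nonzero space $f_i^\sharp Af_i$ in the second, and an involution has an eigenvector. We take the sign $+1$ whenever possible.

\subsection{Pairings between the $M_i$}
By \eqref{trace} there is a unique pairing $\{\cc\}_i:M_i\times M_{i^\dm}\to L_i$ that is $L_i$-linear in the first variable and satisfies
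\begin{equation}\label{pairing}
\Tr_{L_i/k}\{x,y\}_i=T(x,w_iy).
\end{equation}
It is perfect. Indeed, the orthogonal of $f_iV$ under $T$ is $(1-f_i^*)V$, so $T$ pairs $f_iV$ perfectly with $f_i^*V=w_iM_{i^\dm}$. By \eqref{Tadj} and \eqref{trace},
\[
\{dx,y\}_i=\{x,w_i^{-1}d^*w_i\,y\}_i\qquad(d\in D_i).
\]
In particular $\{x,\lambda y\}_i=\lambda^*\{x,y\}_i$ for $\lambda\in L_{i^\dm}$.

\begin{lemma}\label{l:key}
\begin{enumerate}
\item For every vertex $i$, and $g\in E$, $x\in M_i$, $y\in M_{i^\dm}$,
\[
\{g_ix,y\}_i=\{x,(g^*)_{i^\dm}\,y\}_i.
\]
\item For a fixed arrow $e:i\to i^\dm$, and $\ph\in E(\xi)$, $x,y\in M_i$,
\[
\{y,\ph_ex\}_i=\e\e_e\big(\{x,(\ph^*)_e\,y\}_i\big)^\sharp.
\]
\item For a fixed vertex $i$ and $x,y\in M_i$, we have $\{y,x\}_i=\e\e_i(\{x,y\}_i)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides are $L_i$-linear in $x$. Their traces $T(gx,w_iy)$ and $T(x,w_ig^*y)$ agree because $g^*$ commutes with $w_i$.

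(2) Both sides are $L_i$-linear in $y$; for the right side, use $\nu(\lambda)^*=\lambda^\sharp$. So again we compare traces. We have $w_it_e\ph=\nu(z_e)\ph=\ph z_e$, and likewise for $\ph^*$. Thus the trace of the left side is $T(y,\ph z_ex)$, and that of the right side is $\e\e_e\s T(x,\ph^*z_ey)$. By \eqref{comm} and \eqref{signs},
\begin{equation}\label{key}
T(y,\ph z_ex)=\e\s T(\ph z_ex,y)=\e\s T(x,z_e^*\ph^*y)=\e\e_e\s T(x,\ph^*z_ey).
\end{equation}

(3) Apply (2) with $\xi=1$ and $\ph=\id$, taking for $e$ the loop at $i$, with $t_e=f_i$ and $z_e=w_i$.
\end{proof}

By (1), $(g^*)_{i^\dm}$ is the adjoint of $g_i$ for the perfect pairing $\{\cc\}_i$. We write it as $g_i^*$. When $g_i$ is invertible, $(g_i^*)^{-1}$ is its \emph{contragredient}.

\begin{defn}\label{d:h}
For a fixed arrow $e:i\to i^\dm$ and $\e'=\pm1$, let $\frh^{\e'}(M_i,M_{i^\dm})$ consist of those $\psi\in\Hom_{D_i}(M_i,M_{i^\dm})$ for which
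\[
\{y,\psi x\}_i=\e'(\{x,\psi y\}_i)^\sharp\qquad\text{for all }x,y\in M_i.
\]
\end{defn}

\subsection{Shapes of the quiver}\label{ss:shape}
Let $\alpha$ be an orbit of $\dm$ on the set of components of $Q_\xi$, and let $Q_\xi^\alpha$ be the union of its members. Either $Q^\alpha_\xi$ consists of two cycles exchanged by $\dm$, or it is one cycle $\ZZ/N\ZZ$ with arrows $r\to r+1$. In the second case $\dm$ reverses arrows, so $r^\dm=r_0-r$ for some $r_0$. Fixed vertices solve $2r=r_0$, and sources of fixed arrows solve $2r+1=r_0$. For $N$ odd there is one of each. For $N$ even there are two of one kind and none of the other. So we can label $Q_\xi^\alpha$ in one of four ways.
\begin{itemize}
\item[(CC-$\ell$)] The cycle $1\to\cdots\to\ell\to1$ and its disjoint image under $\dm$, with $\ell\ge1$.
\item[(VV-$\ell$)] The cycle $0\to1\to\cdots\to\ell\to(\ell-1)^\dm\to\cdots\to1^\dm\to0$, with fixed vertices $0$ and $\ell$, and $\ell\ge1$.
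\item[(VE-$\ell$)] The cycle $0\to1\to\cdots\to\ell\xrightarrow{e}\ell^\dm\to\cdots\to1^\dm\to0$, with fixed vertex $0$, fixed arrow $e$, and $\ell\ge0$.
\item[(EE-$\ell$)] The cycle $1^\dm\xrightarrow{e}1\to\cdots\to\ell\xrightarrow{e'}\ell^\dm\to\cdots\to1^\dm$, with fixed arrows $e$ and $e'$, and $\ell\ge1$.
\end{itemize}
With these labels, put
\[
G_i=\GL_{D_i/k^\s}(M_i),\qquad N_i=\Hom_{D_i}(M_i,M_{i+1}),
\]
where $M_{\ell+1}=M_1$ in the case (CC-$\ell$). For a fixed vertex, put $U_i=\bAut_{D_i/k^\s}(M_i,\{\cc\}_i)$.

\begin{theorem}[Yang--Yun]\label{th:main}
For given $m/n$, the quiver $Q_\xi$ with its involution is determined by $(k,\s|_k,\beta,\Nm(c),\Nm(\xi))$. We have $H=\prod_\alpha H^\alpha$ and $\frg(\xi)=\bigoplus_\alpha\frg(\xi)^\alpha$, with the following terms.
\begin{enumerate}
\item In the shape \textup{(CC-$\ell$)},
\[
H^\alpha\cong\prod_{i=1}^{\ell}G_i,\qquad
\frg(\xi)^\alpha\cong\bigoplus_{i=1}^{\ell}N_i.
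\]
\item In the shape \textup{(VV-$\ell$)},
\[
H^\alpha\cong U_0\times\prod_{i=1}^{\ell-1}G_i\times U_\ell,\qquad
\frg(\xi)^\alpha\cong\bigoplus_{i=0}^{\ell-1}N_i.
\]
\item In the shape \textup{(VE-$\ell$)},
\[
H^\alpha\cong U_0\times\prod_{i=1}^{\ell}G_i,\qquad
\frg(\xi)^\alpha\cong\Big(\bigoplus_{i=0}^{\ell-1}N_i\Big)\oplus\frh^{-\e\e_e}(M_\ell,M_{\ell^\dm}).
\]
\item In the shape \textup{(EE-$\ell$)},
\[
H^\alpha\cong\prod_{i=1}^{\ell}G_i,\qquad
\frg(\xi)^\alpha\cong\frh^{-\e\e_e}(M_{1^\dm},M_1)\oplus\Big(\bigoplus_{i=1}^{\ell-1}N_i\Big)\oplus\frh^{-\e\e_{e'}}(M_\ell,M_{\ell^\dm}).
\]
\end{enumerate}
An element $(g_i)$ of $H$ acts on the summand belonging to an arrow $i\to j$ by $\psi\mapsto g_j\psi g_i^{-1}$. Here the component at a vertex $r^\dm$ is the contragredient of $g_r$.
\end{theorem}

\begin{proof}
The quiver and its involution are defined by the action of $\nu$ and $*$ on $L$. So the first claim follows from \eqref{onL}.

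\emph{The group.} By Lemmas \ref{l:linear} and \ref{l:key}(1), the equation $g^*g=1$ in \eqref{ref} becomes the system $g_i^*g_{i^\dm}=1$, $i\in I$. This holds over every $R$, since those lemmas give an isomorphism of $k^\s$-algebras with involution. If $i\ne i^\dm$, the equations for $i$ and $i^\dm$ are adjoint to each other. They leave $g_i\in G_i(R)$ free and make $g_{i^\dm}$ its contragredient. If $i=i^\dm$, the equation says that $g_i\in U_i(R)$. Thus $H$ has one factor $G_i$ for each pair $i\ne i^\dm$, and one factor $U_i$ for each fixed vertex.

\emph{The eigenspace.} By \eqref{swap}, the equation $\ph^*=-\ph$ splits along the orbits of $\dm$ on the arrows. If $e:i\to j$ is not fixed, the component of $\ph$ in $E_e$ is free and determines the component in $E_{e^\dm}$. This orbit contributes $E_e\cong\Hom_{D_i}(M_i,M_j)$. If $e:i\to i^\dm$ is fixed, the equation is $(\ph^*)_e=-\ph_e$. Since $\{\cc\}_i$ is perfect, Lemma \ref{l:key}(2) shows that this is equivalent to $\ph_e\in\frh^{-\e\e_e}(M_i,M_{i^\dm})$.

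The formula for the action is part of Lemma \ref{l:linear}. It remains to group the factors by $\alpha$ and pick one member of each orbit. In the labeling of \S\ref{ss:shape}, take the vertices written without $\dm$, the arrows $i\to i+1$ between them, and the fixed arrows. This gives (1)--(4).
\end{proof}

\begin{remark}
Three details of the statement differ from the text of \cite{YY}. The dependence on $m/n$ is implicit there. The value $\ell=0$ is listed there for the shape (VV), but such a cycle has $2\ell$ vertices, and a cycle with one vertex has shape (VE-$0$). In the definition of $\frh^{\e'}$ the vector $y$ must lie in $M_i$, where $M_{i^\dm}$ is printed.
\end{remark}

\section{Comparison with admissible pairings}\label{s:compare}

\subsection{The data of Yang and Yun}
In \cite{YY} the maps $\nu$, $*$ and $\sharp$ on $L$ are written $\mu_\xi^{-1}$, $\s_c$ and $\s_{c\xi^{-1}}$, and the quiver with involution is the same as ours. The remaining data are built from a simple $A_i$-module $S_i$ for each $i$. This module is unique up to isomorphism, so we may take $S_i=Af_i$. Then $\End_A(S_i)^{\mathrm{opp}}=D_i$ and $\Hom_A(S_i,V)=M_i$, and the isomorphism $S_i\otimes_{D_i}M_i\cong V_i$ is $u\otimes x\mapsto ux$. Two further choices are made.
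\begin{itemize}
\item For each arrow $e:i\to j$, an additive bijection $\eta_e:S_i\to S_j$ with $\eta_e(au)=\nu(a)\eta_e(u)$.
\item For each vertex $i$, a nonzero \emph{admissible} pairing $\pr{\cc}_i:S_i\times S_{i^\dm}\to F$. This means that it is $F$-linear in the first variable and $\s$-semilinear in the second, and that $\pr{\theta u,\theta v}_i=c\,\z\pr{u,v}_i$.
\end{itemize}
The maps $\eta_e^\flat$, $\ph_e$ and the pairings $\{\cc\}_i$ are then defined by
\begin{align}
\eta_e(ud)&=\eta_e(u)\eta_e^\flat(d),&\ph(ux)&=\eta_e(u)\ph_e(x),\label{YY1}\\
\pr{ux,vy}&=\pr{u\{x,y\}'_i,v}_i,&\{x,y\}_i&=\Trd_{D_i/L_i}\{x,y\}'_i,\label{YY2}
\end{align}
where $\{x,y\}'_i\in D_i$ and $\Trd$ is the reduced trace. At a fixed vertex and a fixed arrow, respectively, one requires
\begin{equation}\label{YY3}
\s\pr{v,u}_i=\e_i\pr{u,v}_i,\qquad\s\pr{v,\eta_eu}_i=\e_e\pr{u,\eta_ev}_i,
\end{equation}
with the sign $+1$ when possible. Further conditions are imposed at the other vertices and arrows; they only narrow the choices.

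\begin{prop}\label{p:compare}
The choices of $\eta_e$ and $\pr{\cc}_i$ correspond bijectively to the choices of links $t_e$ and $w_i$. Corresponding choices give the same $\eta_e^\flat$, $\ph_e$ and $\{\cc\}_i$, and \eqref{YY3} is equivalent to \eqref{signs}.
\end{prop}

\begin{proof}
We have $\eta_e(u)=\nu(u)\eta_e(f_i)$, and $\eta_e(f_i)$ can be any nonzero element of $\nu(f_i)Af_j$. Write it as $t_e^{-1}$. Then \eqref{YY1} gives the formulas of \S\ref{ss:links}.

Let $\tau=\Tr_{L/k}\circ\Trd:A\to k$. The form $\tau(aa')$ is symmetric and non-degenerate, and $\tau(a^*)=\tau(a^\sharp)=\s\tau(a)$. By \eqref{trace} and the calculation leading to \eqref{Tadj}, taking $\Tr_{F/k}$ identifies admissible pairings with pairings $T_i:S_i\times S_{i^\dm}\to k$ that are $k$-linear in the first variable and satisfy $T_i(au,v)=T_i(u,a^*v)$. Such a pairing has $T_i(u,v)=T_i(v^*u,f_{i^\dm})$, so it amounts to a linear form on $f_{i^\dm}^*Af_i$. This space is dual to $f_iAf_{i^\dm}^*$ under $\tau$. Hence the nonzero pairings are exactly
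\begin{equation}\label{Ti}
T_i(u,v)=\tau\big(u\,(vw_i^{-1})^*\big),
\end{equation}
for a unique link $w_i$ from $f_{i^\dm}$ to $f_i^*$. Put $u=f_i$ and $v=w_i$ in \eqref{YY2} and take traces. We get
\[
T(x,w_iy)=\tau(\{x,y\}'_i)=\Tr_{L_i/k}\Trd_{D_i/L_i}\{x,y\}'_i.
\]
So the pairing \eqref{YY2}, which is $L_i$-linear in $x$, is the pairing \eqref{pairing}.

By \eqref{trace}, the conditions \eqref{YY3} can be checked on traces. At a fixed vertex, \eqref{Ti} gives $\s T_i(v,u)=\tau(uw_i^{-1}v^*)$, which is \eqref{Ti} with $w_i^*$ in place of $w_i$. So the first condition means $w_i^*=\e_iw_i$. At a fixed arrow, \eqref{two} gives
\[
T_i(u,\eta_ev)=\tau\big(u\,(\nu(v)t_e^{-1}w_i^{-1})^*\big)=\tau\big(u\,(vz_e^{-1})^\sharp\big).
\]
This is \eqref{Ti} with $(\sharp,z_e)$ in place of $(*,w_i)$. So the second condition means $z_e^\sharp=\e_ez_e$.
\end{proof}

\section{Signs and loop Lie algebras}\label{s:loop}

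The signs of \S\ref{ss:choice} can be read off from $D_i$ and $b_i$.

\begin{prop}\label{p:sign}
Let $i$ be a fixed vertex and $\kappa=c$, or let $i$ be the source of a fixed arrow $e$ and $\kappa=c\xi^{-1}$. The sign $\e_i$, respectively $\e_e$, equals $-1$ if and only if $n$ is even and
\begin{equation}\label{minus}
\s=\z^{n/2},\qquad D_i=L_i,\qquad b_i=-\Nm_{F^\s/k}(\kappa).
\end{equation}
\end{prop}

\begin{proof}
Let $\dagger$ be the involution attached to $\kappa$ in \S\ref{ss:inv}, and put $W=f_i^\dagger Af_i$. The sign is $-1$ exactly when $\dagger$ acts on $W$ as $-1$. In that case, for $0\ne z\in W$ and $d\in D_i$, we have $-zd=(zd)^\dagger=-d^\dagger z$. So the anti-automorphism $d\mapsto z^{-1}d^\dagger z$ of $D_i$ is the identity. Hence $D_i=L_i$ and $\dagger$ is trivial on $L_i$. These two properties also follow from \eqref{minus}, which forces $L_i=k$. We may therefore assume them.

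Now $\s$ is $k$-linear. It commutes with the $n$-cycle $\z$ on the minimal idempotents of $F\otimes_k\Omega$ (see the proof of Lemma \ref{l:csa}). So $\s=\z^r$ with $r=0$ or $r=n/2$. In $A_i$ we have $(\theta^r)^\dagger=\delta\theta^r$, where $\delta=1$ if $r=0$, and $\delta=\Nm_{F^\s/k}(\kappa)/b_i$ if $r=n/2$. Both $\dagger$ and conjugation by $\theta^r$ act on $K=F\otimes_kL_i$ as $\s\otimes\id$. Hence $\dagger$ acts on $K\theta^r$ as $\delta$.

Since $A_i\cong M_n(L_i)$, the module $Af_i$ has dimension $n$ over $L_i$. It is faithful over the separable algebra $K$, also of dimension $n$, so $Af_i=Ku$ for some $u$. Then $Af_i=K\theta^ru$ and $f_i^\dagger A=u^\dagger A$, so $W=u^\dagger K\theta^ru$. Thus $\dagger$ acts on $W$ as $\delta$, and the claim follows.
\end{proof}

\subsection{The case $k=\CC(\!(t)\!)$ and $\s=\z^{n/2}$}
Suppose that $\Nm(\xi)$ is a primitive $m/n$-th root of unity. In this case \cite[\S4.1]{YY} leaves two possibilities at each fixed vertex and each fixed arrow. Proposition \ref{p:sign} decides between them.

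Put $\rho=\Nm_{F^\s/k}(c)$ and $\rho'=\Nm_{F^\s/k}(c\xi^{-1})$. Then $\beta=\pm\rho^{m/n}$, so $X^{m/n}-\beta$ splits over $k$. The Brauer group of $k$ is trivial, so $D_i=L_i=k$ for all $i$. By \eqref{onL}, the quiver is a single cycle on the roots $b_i$ of this polynomial.
\begin{itemize}
\item A vertex $i$ is fixed when $b_i=\pm\rho$, and then $\e_i=b_i/\rho$. By Lemma \ref{l:key}(3), $U_i$ is orthogonal if $b_i=\e\rho$ and symplectic if $b_i=-\e\rho$.
\item The arrow $e$ leaving $i$ is fixed when $b_i=\pm\rho'$, and then $\e_e=b_i/\rho'$. Its summand in $\frg(\xi)$ is $\wedge^2M_{i^\dm}$ if $b_i=\e\rho'$ and $\Sym^2M_{i^\dm}$ if $b_i=-\e\rho'$.
\end{itemize}
When $m/n$ is even, the roots come in opposite pairs. The shape (VV) then has one orthogonal and one symplectic factor, and the shape (EE) has one exterior and one symmetric square.

\begin{thebibliography}{RLYG}

\bibitem[DW]{DW} H. Derksen and J. Weyman, Generalized quivers associated to reductive groups. \emph{Colloq. Math.} \textbf{94}, 151--173 (2002).

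\bibitem[FM]{FM} A. Fr\"ohlich and A. M. McEvett, Forms over rings with involution. \emph{J. Algebra} \textbf{12}, 79--104 (1969).

\bibitem[K]{K} M.-A. Knus, \emph{Quadratic and Hermitian forms over rings}. Grundlehren Math. Wiss. \textbf{294}, Springer (1991).

\bibitem[LU]{LU} D. W. Lewis and T. Unger, Hermitian Morita theory: a matrix approach. arXiv:1711.03042.

\bibitem[M]{M} J. Milnor, On isometries of inner product spaces. \emph{Invent. Math.} \textbf{8}, 83--97 (1969).

\bibitem[RLYG]{RLYG} M. Reeder, P. Levy, J.-K. Yu and B. Gross, Gradings of positive rank on simple Lie algebras. \emph{Transform. Groups} \textbf{17}, 1123--1190 (2012).

\bibitem[V]{V} E. B. Vinberg, The Weyl group of a graded Lie algebra. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{40}, 488--526 (1976).

\bibitem[YY]{YY} J. Yang and Z. Yun, Semilinear automorphisms of classical groups and quivers. \emph{Sci. China Math.} \textbf{62}, 2355--2370 (2019). Our numbering follows arXiv:1910.06184.

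\bibitem[Y]{Y} Z. Yun, Epipelagic representations and rigid local systems. \emph{Selecta Math. (N.S.)} \textbf{22}, 1195--1243 (2016).

\end{thebibliography}

\end{document}
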